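\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of Optimal Document Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haeupler's theorem on document exchange: an $n$-bit file has a randomized summary of $O(k\log\frac nk)$ bits from which it can be recovered, in polynomial time and with high probability, given any file within edit distance $k$.

Our receiver keeps no alignment from one step to the next. It recomputes a greedy alignment from the three-bit block hashes of a single level, and a count of words over four letters shows that this alignment is nearly correct. The hashes of the coarser levels are independent of the alignment and can then be used to locate its mistakes. One algorithm covers all values of $k$. It needs no error correcting codes, expanders or shared randomness, and the only result we import is the existence of small-bias generators.
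\end{abstract}

\section{Introduction}

This paper gives a new and elementary proof that document exchange can be solved efficiently with a summary of order optimal size.

In this problem a sender holds an $n$-bit file $F$ and a receiver holds a file $F'$ with $ED(F,F')\le k$. Here the edit distance $ED$ counts insertions, deletions and substitutions. The sender knows $k$ but not $F'$. It transmits a single message, the summary $S_F$, from which the receiver must reconstruct $F$. Orlitsky~\cite{orlitsky} showed that $\Theta(k\log\frac nk)$ bits suffice if recovery may take exponential time, and asked for an efficient scheme.

Irmak, Mihaylov and Suel~\cite{ims} obtained an efficient scheme with $O(k\log\frac nk\log n)$ bits by hashing blocks of geometrically decreasing length. Belazzougui and Zhang~\cite{bz} achieved $O(k\log^2k+k\log n)$ bits for $k$ up to a small power of $n$. Cheng, Jin, Li and Wu~\cite{cjlw} and Haeupler~\cite{haeupler} independently gave deterministic schemes with $O(k\log^2\frac nk)$ bits. Recent work on edit codes, such as~\cite{gsy}, sharpens the leading constant of the redundancy for a fixed number of edits.

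The optimal size for all $k$ was reached by the randomized scheme of Haeupler~\cite{haeupler}, which uses hashes of constant size. Such hashes collide often, and most of the proof is spent controlling the resulting false matches. The receiver extends a matching from level to level, organizes its history into a forest that is cut as false matches come to light, and enumerates witnesses that describe the surviving ones. Small and large $k$ are treated by different algorithms, and for small $k$ the receiver also guesses the levels at which the matching step fails.

The one other proof we know is due to Cheng and Li~\cite{chengli}. They reduce the problem to document exchange under Hamming distance with asymmetric information, which they solve with a generalization of expander codes. For large $k$ their failure probability is smaller than the inverse polynomial one considered here.

\section{Our Result}

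We prove the main theorem of~\cite{haeupler} in the following form.

\begin{theorem}\label{thm:main}
For every constant $c\ge1$ there are a randomized summary algorithm and a deterministic recovery algorithm, both running in polynomial time, with the following property. For all $1\le k\le n$ and $F\in\{0,1\}^n$, the summary $S_F$ has $O(k\log\frac{2n}k)$ bits. For every $F'$ with $ED(F,F')\le k$ that is independent of the randomness in $S_F$, the recovery algorithm outputs $F$ on input $(S_F,F')$ with probability at least $1-n^{-c}$.
\end{theorem}

For $k\le n/2$ the size is $O(k\log\frac nk)$, and the factor $2$ only keeps the bound meaningful for larger $k$. The size is order optimal, since with $F'=0^n$ all strings of weight at most $k$ need different summaries. As in~\cite{haeupler}, recovery includes a search over polynomially many candidates. We have not optimized the exponent, which depends on $c$.

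The simplification comes from computing each alignment from scratch, greedily, and from one level of hashes only. This has three consequences.
\begin{itemize}
\item There is no invariant on matchings to maintain. A single union bound shows that the alignment is good (Lemma~\ref{lem:greedy}).
\item There is no history of matches to analyze. The alignment is independent of all coarser hashes, so locating its mistakes is a question about independent tests on a fixed binary forest (Lemma~\ref{lem:cheap}).
\item There is no need to visit every level. For small $k$ the receiver descends about $\frac{\log n}{k}$ levels at once, so every step succeeds with high probability and no failed step has to be repaired.
\end{itemize}

Several ingredients are borrowed. The hierarchy of block hashes is from~\cite{ims}. From~\cite{haeupler} we take constant-size inner-product hashes with small-bias seeds, the insight that undetected mistakes are cheap to describe when each collision is charged only once, and the device of coloring blocks at random and searching each color class against a checksum. Greedy alignments go back to Ukkonen~\cite{ukkonen} and Landau and Vishkin~\cite{lv}, and were used for sketching in~\cite{bz,kps}. Splitting a block into many pieces in one step also appears in~\cite{cjlw}.

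\section{Hashes and the Summary}

\subsection{Intuition}

Cut $F$ into $k$ blocks, halve these repeatedly down to single bits, and give each block a three-bit hash. The receiver will learn all these hashes, from coarse to fine, at a price of $O(k)$ bits per level.

Suppose for now that $k\ge\log n$ and that the hashes are known down to level $\ell$. From the level-$\ell$ hashes and $F'$ the receiver builds a guess $G$ for $F$ with $O(k)$ wrong blocks. It therefore knows all but $O(k)$ hashes of the next level, but it does not know which ones. Naming their positions outright would cost too much. However, each ancestor of a wrong block is wrong too, and its hash reveals this with probability $7/8$. A typical wrong block thus lies just below one of the few ancestors that are visibly wrong. This leaves $2^{O(k)}$ possibilities for the next level, which a checksum of $O(k)$ bits can tell apart. To make the search efficient, the blocks are split at random into $O(k/\log n)$ color classes that are decoded separately.

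\subsection{Notation and Parameters}

Logarithms are binary. We set
\begin{gather*}
t=\lceil(c+1)\log n\rceil+12,\qquad K=6k+t,\\
d=\lceil t/k\rceil,\qquad L=\lceil\log(2n/k)\rceil,
\end{gather*}
and let $T$ be the power of two with $6K/t\le T<12K/t$. Here $K$ will bound the number of wrong blocks, $d$ is the number of levels recovered in one step, and $T$ is the number of colors.

Let $N=k2^L<4n$. Append $N-n$ zeros to both files, which does not increase their edit distance. For $0\le\ell\le L$, the \emph{blocks of level $\ell$} are the $k2^\ell$ consecutive intervals of length $2^{L-\ell}$ that partition $\{1,\dots,N\}$. Under inclusion the blocks form $k$ binary trees with roots on level $0$. Ancestors and descendants are always meant to be proper.

We write $X_v$ for the restriction of a string $X$ to a block $v$, and $F'_{v+s}$ for the restriction of $F'$ to $v$ shifted by $s\in\mathbb Z$. Positions outside $F'$ are read as zero.

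Recovery proceeds in \emph{phases}, one for each level $\ell\in\{1,1+d,1+2d,\dots\}$ with $\ell<L$. Phase $\ell$ recovers the hashes of levels $\ell+1,\dots,\ell'$, where $\ell'=\min\{\ell+d,L\}$.

\subsection{Hashes, Colors and Checksums}

We use three kinds of random objects.
\begin{itemize}
\item Each block $v$ on levels $1,\dots,L-1$ has its own random $3\times|v|$ matrix $R_v$ over $\F_2$, which defines the \emph{hash} $h_v(z)=R_vz$. On level $L$ the hash of a bit is that bit followed by two zeros. Let $H_\ell$ be the list of all $h_v(F_v)$ on level $\ell$, so that $H_L$ spells out $F$.
\item Each block has a \emph{color} in $\{1,\dots,T\}$, given by its own $\log T$ random bits.
\item The \emph{checksum} of a string of at most $6N$ bits, padded with zeros, is its product with a random $28t\times6N$ matrix over $\F_2$.
\end{itemize}

The random bits come from the generator of Naor and Naor~\cite{nn}. For any $M$ and $\eps>0$, it maps a uniform seed of $O(\log(M/\eps))$ bits, in time polynomial in $M$ and $\log(1/\eps)$, to $M$ bits that are \emph{$\eps$-biased}. This means that the parity $p$ of any nonempty subset of the bits satisfies $|\mathbb E(-1)^p|\le\eps$. We take $\eps=2^{-28K}$ and $M$ polynomial in $n$, so a seed has $O(K)$ bits.

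We use independent seeds as follows. One seed gives all colors and one gives the checksum matrix. For each phase $\ell$, one seed gives the matrices $R_v$ on level $\ell$, and another gives those on the levels strictly between $\ell$ and $\ell'$.

Independent $\eps$-biased strings are jointly $\eps$-biased. On such bits, any $q\le28K$ linearly independent affine equations all hold with probability at most $2^{-q}+\eps\le2\cdot2^{-q}$. Indeed, the indicator of this event is an average of $2^q$ terms $\pm(-1)^p$, only one of which involves the empty parity. This gives the three bounds we need, which remain true after conditioning on any seeds they do not involve.
\begin{itemize}
\item[(H)] Fix $q\le K$ distinct blocks $v$ on levels $1,\dots,L-1$ and strings $z_v\ne F_v$. The probability that all of them \emph{collide}, i.e., satisfy $h_v(z_v)=h_v(F_v)$, is at most $2\cdot8^{-q}$.
\item[(C)] Any $r\le t$ fixed distinct blocks all have a given color with probability at most $2T^{-r}$. (Note that $r\log T\le tT<12K$.)
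\item[(S)] Two fixed distinct strings of equal length have the same checksum with probability at most $2\cdot2^{-28t}$.
\end{itemize}

\subsection{Contents of the Summary}

For a phase $\ell$ and a color $\gamma$, let $A_{\ell,\gamma}$ be the concatenation, in a fixed order, of the hashes $h_u(F_u)$ of all blocks $u$ on levels $\ell+1,\dots,\ell'$ whose level-$\ell$ ancestor has color $\gamma$. It has at most $6N$ bits because there are fewer than $2N$ blocks.

The summary $S_F$ consists of $n$, $k$, the seeds, $H_1$, and the checksums of all the strings $A_{\ell,\gamma}$.

\section{The Recovery Algorithm}

We first define walks, which are our alignments, and state the algorithm. Three lemmas then analyze the three steps of a phase. Since $F'$ is independent of the seeds, we regard $F$ and $F'$ as fixed.

\subsection{Walks}

A \emph{walk} goes from left to right along a given set of blocks of one level, not necessarily adjacent, and writes a string into each. It starts at the first block with shift $s=0$ and ends when it leaves the last block. At a block $v$ it has four possible moves:
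\begin{itemize}
\item \emph{copy}: write $F'_{v+s}$ and go to the next block;
\item \emph{skip}: write zeros and go to the next block;
\item \emph{left} or \emph{right}: decrease or increase $s$ by one.
\end{itemize}
A copy is \emph{correct} if $F'_{v+s}=F_v$. The \emph{cost} of a walk is the number of its moves that are not copies. A walk is \emph{greedy} if it copies exactly when $h_v(F'_{v+s})=h_v(F_v)$.

\begin{lemma}\label{lem:walk}
Along any set of blocks of one level there is a walk of cost at most $2k$ whose copies are all correct.
\end{lemma}
\begin{proof}
Fix at most $k$ edits that turn $F$ into $F'$. Skip a block if one of its bits is deleted or substituted, or if a bit is inserted strictly inside it. Any other block $v$ occurs intact in $F'$, shifted by the number of insertions minus the number of deletions before $v$. Move to this shift and copy. Each edit accounts for at most one skip and one change of shift.
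\end{proof}

\subsection{The Algorithm}

Phase $\ell$ starts with $H_1,\dots,H_\ell$ known. The receiver takes a cheapest greedy walk along all blocks of level $\ell$, breaking ties by a fixed rule, and lets $G\in\{0,1\}^N$ be the string it writes. A block $v$ is \emph{wrong} if $G_v\ne F_v$. The receiver cannot see which blocks of level $\ell$ are wrong, but it can compute the following.

\begin{definition}
A block $v$ on one of the levels $0,\dots,\ell-1$ is \emph{flagged} if it is a root or $h_v(G_v)\ne h_v(F_v)$. The \emph{trail} of a level-$\ell$ block is the set of its ancestors that lie strictly below its lowest flagged ancestor. A set $E$ of level-$\ell$ blocks is \emph{cheap} if $|E|\le t$ and the union of its trails has at most $t$ blocks.
\end{definition}

We say that a set has color $\gamma$ if all its blocks do. For each color, Algorithm~\ref{alg} tries every cheap set $E$ of that color as a candidate for the set of wrong blocks. For the hashes below $E$ it tries every entry of a list $\Lambda(E)$ that is constructed in Lemma~\ref{lem:list}. If a step cannot be carried out, the algorithm aborts.

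\begin{algorithm}[htb]
\caption{Recovery from $S_F$ and $F'$}\label{alg}
\begin{algorithmic}[1]
\State read $H_1$ from $S_F$
\For{each phase $\ell$, in increasing order}
  \State $G\gets$ output of a cheapest greedy walk on level $\ell$
  \For{each color $\gamma$}
    \State list the cheap sets of color $\gamma$, aborting if there are more than $32^t$
    \State for each such set $E$ and each entry of $\Lambda(E)$, form a candidate for $A_{\ell,\gamma}$ that uses this entry below $E$ and the hashes of $G$ elsewhere
    \State $A_{\ell,\gamma}\gets$ first candidate with the right checksum
  \EndFor
  \State assemble $H_{\ell+1},\dots,H_{\ell'}$ from the strings $A_{\ell,\gamma}$
\EndFor
\State read $F$ from $H_L$ and remove the padding
\end{algorithmic}
\end{algorithm}

In the analysis we define $G$, the flags and the candidates of every phase from the true hashes of $F$. They agree with those of the algorithm as long as it has made no mistake, so we never condition on the success of earlier phases. Note that the only seed on which $G$ depends is that of level $\ell$.

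\subsection{Greedy Walks Make Few Mistakes}

\begin{lemma}\label{lem:greedy}
There is always a greedy walk of cost at most $2k$ along level $\ell$. With probability at least $1-2^{1-t}$, every such walk leaves at most $K$ blocks of level $\ell$ wrong.
\end{lemma}
\begin{proof}
Let $P$ be the walk from Lemma~\ref{lem:walk}. Let $Q$ be the greedy walk that, whenever it cannot copy, makes the next unused non-copy move of $P$. We claim that after $j$ non-copy moves $Q$ has the same shift as $P$ has after $j$ non-copy moves, and is at least as far to the right. This holds for $j=0$. From such a point, $P$ makes correct copies until its next non-copy move or its end. A correct copy always passes the hash test, so $Q$ cannot stop copying earlier than $P$, and the claim follows by induction. In particular $Q$ finishes without running out of moves, and its cost is at most $2k$.

Now let $f=4k+t$, and suppose that some greedy walk of cost at most $2k$ makes at least $f$ incorrect copies. Record its moves up to the $f$th incorrect copy, \emph{leaving out the correct copies}, and pad the record with skips. The result is a word of length $2k+f$ over four letters.

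Given $F$ and $F'$, this word determines the recorded part of the walk without any reference to the hashes. When $F'_{v+s}=F_v$ a greedy walk must copy, and otherwise its move is the next letter. So each word determines at most one list of $f$ incorrect copies, at distinct blocks, and all of these must collide. By (H), this happens for some word with probability at most
\[
4^{2k+f}\cdot2\cdot8^{-f}=2^{1+4k-f}=2^{1-t}.
\]
Otherwise every greedy walk of cost at most $2k$ has at most $2k$ skips and fewer than $f$ incorrect copies, and $2k+f=K$.
\end{proof}

\subsection{Locating the Mistakes}

\begin{lemma}\label{lem:cheap}
Fix the seed of level $\ell$ so that $G$ has at most $K$ wrong blocks on level $\ell$, and fix a color $\gamma$. With probability at least $1-3\cdot2^{1-t}$, both of the following hold.
\begin{enumerate}
\item[(i)] The set $W_\gamma$ of wrong level-$\ell$ blocks of color $\gamma$ is cheap.
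\item[(ii)] There are at most $32^t$ cheap sets of color $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts use the same description of a union of trails. For distinct level-$\ell$ blocks $v_1,\dots,v_r$, let $b_j$ be the number of blocks that the trail of $v_j$ adds to the trails of $v_1,\dots,v_{j-1}$. Two trails that meet coincide from there on. Hence the added blocks are the $b_j$ lowest ancestors of $v_j$, and the next ancestor, which we call the \emph{anchor} of $v_j$, is either flagged or an ancestor of an earlier $v_i$. For $r\le t$ there are $\binom{t+r}{r}\le4^t$ nonnegative integer vectors $(b_1,\dots,b_r)$ with sum at most $t$.

\emph{(i)} By (C), the probability that $|W_\gamma|\ge t$ is at most
\[
\binom Kt\cdot2T^{-t}\le2\Big(\frac{eK}{tT}\Big)^t\le2^{1-t}.
\]
Fix colors for which $W_\gamma=\{v_1,\dots,v_r\}$ with $r<t$. If $W_\gamma$ is not cheap then $\sum_jb_j>t$, and we decrease the $b_j$ until their sum is exactly $t$. Taking the $b_j$ lowest ancestors of each $v_j$ gives $t$ distinct blocks $u$ that are determined by the decreased vector. Each is wrong but not flagged, so it is not a root and $G_u$ collides with $F_u$. These blocks lie above level $\ell$, so their seeds are independent of $G$ and of the colors. By (H), such a vector exists with probability at most $4^t\cdot2\cdot8^{-t}=2^{1-t}$.

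\emph{(ii)} Fix all hashes, which fixes the flags. Each level has at most $K$ flagged blocks, because there are $k$ roots and every other flagged block contains a wrong block of level $\ell$.

We count the orderings $(v_1,\dots,v_r)$ of cheap sets of size $r$. There are at most $4^t$ choices for $(b_1,\dots,b_r)$. Given these and $v_1,\dots,v_{j-1}$, there are at most $K+t\le2K$ choices for the anchor of $v_j$, and then $2^{b_j+1}$ choices for $v_j$. Since $\sum_jb_j\le t$, there are at most $8^t(4K)^r$ orderings, and hence at most $8^t(4K)^r/r!$ cheap sets of size $r$. The colors are independent of the flags, so by (C) the expected number of cheap sets of color $\gamma$ is at most
\[
\sum_{r\le t}\frac{8^t(4K)^r}{r!}\cdot2T^{-r}\le2\cdot8^te^{4K/T}\le2\cdot16^t,
\]
using $4K/T\le2t/3$ and $e^{2/3}<2$. By Markov's inequality, (ii) fails with probability at most $2^{1-t}$.
\end{proof}

\subsection{Guessing the Hashes Below the Mistakes}

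\begin{lemma}\label{lem:list}
Given $F'$, the hash functions and a set $E$ of at most $t$ level-$\ell$ blocks, one can compute in polynomial time a list $\Lambda(E)$ of at most $2^{22t}$ entries, one of which gives the hashes $h_u(F_u)$ of all descendants $u$ of $E$ on levels $\ell+1,\dots,\ell'$.
\end{lemma}
\begin{proof}
It suffices to describe these hashes by $22t$ bits, since we can then try all descriptions. If $k\ge t$ then $d=1$, and we write down the at most $2t$ hashes using $6t$ bits.

If $k<t$ then $kd\le2t$. Take the walk from Lemma~\ref{lem:walk} along the level-$\ell'$ descendants of $E$. For each block of $E$ in turn, list the non-copy moves made inside it and then an end marker. A marker takes two bits. A move takes two bits for its type and $d$ bits for the descendant at which it is made. These at most $2t+2k(2+d)\le10t$ bits determine the walk, and hence $F_u$ for every $u$ in question that contains no skipped block. The remaining blocks $u$ number at most $2k$ on each of at most $d$ levels. We write down their hashes using $6kd\le12t$ further bits.
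\end{proof}

\subsection{Putting the Phases Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} Consider a phase $\ell$ and a color $\gamma$ for which the conclusions of Lemmas~\ref{lem:greedy} and~\ref{lem:cheap} hold. There are at most $32^t\cdot2^{22t}=2^{27t}$ candidates for $A_{\ell,\gamma}$. The true string is among them, because $W_\gamma$ is cheap, $\Lambda(W_\gamma)$ contains the true hashes below $W_\gamma$, and $G$ equals $F$ on all other level-$\ell$ blocks of color $\gamma$. Neither the candidates nor $A_{\ell,\gamma}$ depend on the checksum seed. By (S), some false candidate has the right checksum with probability at most $2^{27t}\cdot2\cdot2^{-28t}=2^{1-t}$.

Altogether the bad events of one phase have probability at most $(1+4T)2^{1-t}\le10T\cdot2^{-t}$. There are at most $L$ phases, and $T<18k$ and $kL\le N<4n$. The total probability of the bad events is therefore at most $720n\cdot2^{-t}\le n^{-c}$. If none occurs, then by induction over the phases Algorithm~\ref{alg} recovers $H_1,\dots,H_L$, and hence $F$.

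\emph{Size.} Each phase contributes two seeds of $O(K)$ bits and $28tT=O(K)$ checksum bits. The rest of the summary has $O(K)$ bits. There are at most $1+L/d$ phases and $K/d\le7k$, so the total is $O(K+kL)$. Finally $K=O(kL)$, since $2^{kL}\ge(2n/k)^k\ge(2n/k)2^{k-1}\ge2n$.

\emph{Time.} The summary is computed by expanding seeds and multiplying matrices. A cheapest greedy walk is a shortest path in a graph on the $O(Nk)$ pairs of a block and a shift $|s|\le2k$, and this graph is determined by $H_\ell$ and $F'$. Subsets of cheap sets are cheap, so the cheap sets of one color can be listed by adding one block at a time, with polynomial work per set. At most $2^{27t}=n^{O(c)}$ candidates are tested for each phase and color.
\end{proof}

\end{document}
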